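\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\ract}{\triangleleft}
\newcommand{\oqvr}{\mathcal{O}_q(\mathcal{V}_r)}
\newcommand{\oqsl}{\mathcal{O}_q(\mathrm{SL}(N))}

\begin{document}

\title[Differential Calculus on Quantum Grassmann Cones]
{Differential Calculus on Quantum Grassmann Cones:
A Short Proof of Kolb's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of S.~Kolb, the homogeneous coordinate ring of a quantum
Grassmann manifold carries exactly two covariant first order differential
calculi modelled on K\"ahler differentials. A short proof is given which uses
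no $R$-matrices. Up to a torsion part in degree two, one calculus is realized
inside $\oqsl$ by the action of a single Chevalley generator, and the other is
its opposite. The structure of the classical K\"ahler differentials is derived
from one identity in an exterior algebra. It is also shown that the additional
hypotheses made by Kolb for $r=N/2$ can be dropped unless $N=2$.
\end{abstract}

\maketitle

In the theory of S.~L.~Woronowicz \cite{Wo}, one-forms on a quantum space are
described by a covariant first order differential calculus (FODC). W.~Pusz and
Woronowicz \cite{PW} found two distinguished calculi on quantum vector spaces.
S.~Kolb extended their classification to the $q$-deformed homogeneous
coordinate ring $\oqvr$ of the Grassmann manifold of $r$-planes in $\C^N$. His
main result \cite[Theorem 3.3]{Ko} says that exactly two covariant FODC over
$\oqvr$ are generated, as left modules, by the differentials of the generators
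and decompose under $U_q(\mathfrak{sl}_N)$ like the classical K\"ahler
differentials. For $r=N/2$ the hypotheses are somewhat stronger. The purpose of
this note is to prove this theorem in a simpler way.

There are two difficulties. The first is to decompose the classical K\"ahler
differentials. In \cite[Lemma 3.2]{Ko} the decisive step is left to a
computation which is not displayed. J.~A.~Christophersen and N.~O.~Ilten
\cite[Section 3.2]{CI} obtained the decomposition from a complex of Schur
modules and the Littlewood--Richardson rule, answering a question of J.~Wahl
\cite{Wa} for Grassmannians. The second difficulty is existence. In \cite{Ko} a
calculus is prescribed by relations, so one has to know that the quantum
relations leave a left module of the classical size and that the right
multiplication is well defined on it. Calculi over homogeneous coordinate rings
were later also defined by $R$-matrix relations in \cite{HK}.

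Here the first difficulty is reduced to an equation of the form $x\eta=2x\eta$,
which follows by contracting two Pl\"ucker identities. The second is avoided.
The ring $\oqvr$ is generated by the quantum minors with rows $1,\dots,s$, where
$s=N-r$, and the differential of such a minor is taken to be the minor with
rows $1,\dots,s-1,s+1$ and the same columns. This is the action of a
skew-primitive element, so the Leibniz rule holds automatically. The size of
the resulting calculus can be read off from a two-dimensional weight space.
What is missing is a torsion part in degree two, and it is supplied by a
calculus which vanishes in all higher degrees. No $q$-analogue of the classical
computation is needed.

Several ingredients are not new. Lemma \ref{constant}, which leaves two values
for one constant, is the Pusz--Woronowicz type argument of \cite{Ko}, and it is
reproved here. Obtaining calculi from skew-primitive elements is a standard
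device going back to \cite{Wo}; for recent uses on Podle\'s spheres and on flag
manifolds see \cite{BO} and \cite{Ta}. Sums of calculi are formed as in
\cite[Section 2.3.1]{HK}, and multiplication by a Pl\"ucker coordinate is used
to raise degrees in \cite{CI} as well. No lemma of \cite{Ko} or \cite{CI} is
assumed.

Section \ref{notation} lists the standard facts that are used. Section
\ref{ring} treats the coordinate ring and the classical K\"ahler differentials.
The calculi are classified and constructed in Section \ref{calculus}.

\section{Notations and conventions}\label{notation}

Let $q\in\C\setminus\{0\}$ not be a root of unity and put $[2]=q+q^{-1}$. Fix
$1\le r\le N-1$ and set $s=N-r$ and $n=\min(r,s)$. The Hopf algebra
$U=U_q(\mathfrak{sl}_N)$ has the usual generators, with
\[
\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad
\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i,\qquad
\Delta K_i=K_i\ot K_i .
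\]
Our $E_i,F_i,K_i$ are the elements $F_i,E_i,K_i^{-1}$ of \cite{Ko}, so that
highest weight vectors are annihilated by the $E_i$. We abbreviate
$E=E_s$, $F=F_s$, $K=K_s$, and write $\omega=\omega_s$ and $\alpha=\alpha_s$
for the corresponding fundamental weight and simple root.

All $U$-modules are direct sums of the finite dimensional irreducible type~1
modules $V(\lambda)$; equivalently, they are right $\oqsl$-comodules.
Characters and tensor product multiplicities are the classical ones
\cite[Chapter 7]{KS}. Put $V=V(\omega)$. For $k\ge2$ Pieri's rule gives
\begin{equation}\label{pieri}
V((k-1)\omega)\ot V\cong\bigoplus_{j=0}^n V(\lambda_{k,j}),\qquad
\lambda_{k,j}=(k-2)\omega+\omega_{s-j}+\omega_{s+j},
\end{equation}
where $\omega_0=\omega_N=0$.

The algebra $\cO=\oqsl$ is spanned by the matrix coefficients
$m_{f,v}\colon X\mapsto f(Xv)$ of finite dimensional $U$-modules, with product
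$m_{f,v}m_{f',v'}=m_{f\ot f',v\ot v'}$. It has no zero divisors
\cite[Chapter I.2]{BG}. It is a module algebra for the two commuting actions
\[
X m_{f,v}=m_{f,Xv},\qquad m_{f,v}\ract X=m_{f\circ X,v}\qquad(X\in U).
\]
Covariance always refers to the left action. If $v\ne0$ lies in an irreducible
submodule $W$, then $m_{f,v}$ depends only on $f|_W$, and it vanishes if and
only if $f|_W=0$.

\section{The homogeneous coordinate ring}\label{ring}

\subsection{Highest weight vectors}

The algebra $A=\oqvr$ is the direct sum of the modules $A_k=V(k\omega)$,
$k\ge0$, with the Cartan multiplication \cite{So}. In other words, $A$ is the
quotient of the tensor algebra of $V$ in which all irreducible submodules of
$V^{\ot k}$ other than $V(k\omega)$ are set to zero. Hence any graded
$U$-module algebra which is generated in degree one and has components
$V(k\omega)$ is isomorphic to $A$.

Let $x\in V$ be a highest weight vector and $y=Fx$. Then $Kx=qx$, $Ky=q^{-1}y$
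and $Ey=x$. Let $f\in V^*$ satisfy $f(x)=1$ and vanish on the other weight
spaces. The functional $f^{\ot k}$ is supported on the weight $k\omega$, so
$V(k\omega)$ is the only irreducible submodule of $V^{\ot k}$ on which it is
nonzero. Therefore $v\mapsto m_{f,v}$ extends to an embedding of module
algebras $A\subset\cO$. In particular $A$ has no zero divisors.

Write $V\ot V=W_0\oplus\dots\oplus W_n$ according to \eqref{pieri}, and choose
highest weight vectors $w_j\in W_j$ with
\[
w_0=x\ot x,\qquad w_1=x\ot y-q\,y\ot x .
\]
The multiplication of $A$ annihilates $W_j$ for $j\ge1$. In particular
$xy=qyx$. In the free left $A$-module $A\ot V$ consider the elements
\[
h_{1,0}=1\ot x,\qquad h_{k,j}=x^{k-2}w_j\quad(k\ge2,\ 0\le j\le n).
\]
They are nonzero highest weight vectors of weight $\lambda_{k,j}$, where
$\lambda_{1,0}=\omega$. So by \eqref{pieri}
\begin{equation}\label{free}
A\ot V=\bigoplus_{k,j}Uh_{k,j},
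\end{equation}
and the component $A_{k-1}\ot V$ of degree $k$ is multiplicity free. If
$r\ne s$, the whole of $A\ot V$ is multiplicity free. Indeed, for $j\ge1$ at
least one of $\omega_{s-j}$, $\omega_{s+j}$ is then nonzero, so that
$\lambda_{k,j}$ determines $j$ and $k$.

The decomposition \eqref{free} and these remarks hold equally in the classical
case, with $q=1$ and $U$ replaced by $U(\mathfrak{sl}_N)$.

\subsection{K\"ahler differentials}

In this subsection $q=1$. Then $A$ is the ring of regular functions on the cone
of decomposable vectors $\sum_I x_Ie_I\in\Lambda^s\C^N$. The space $V$ is
spanned by the Pl\"ucker coordinates $x_I$ and is identified with
$\Lambda^s\C^N$ by $x_I\mapsto e_I$. Thus $x=x_{\{1,\dots,s\}}$ and
$y=x_{\{1,\dots,s-1,s+1\}}$. The graded module $\Omega$ of K\"ahler
differentials of $A$ is a quotient of $A\ot V$ via $a\ot v\mapsto a\,\dif v$.
The kernel is generated by the Pl\"ucker quadrics, that is, by the symmetric
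tensors in $W_1\oplus\dots\oplus W_n$.

Call a pair $(k,j)$ occurring in \eqref{free} \emph{admissible} if $j\le1$, or
if $k=2$ and $j$ is odd.

\begin{proposition}\label{kaehler}
The image of $h_{k,j}$ in $\Omega$ is nonzero if and only if $(k,j)$ is
admissible.
\end{proposition}

\begin{proof}
The cone contains the plane spanned by $e_{\{1,\dots,s\}}$ and
$e_{\{1,\dots,s-1,s+1\}}$, on which $x$ and $y$ are coordinates. Restriction to
this plane shows that $x^{k-1}\dif x$ and $x^{k-2}(x\,\dif y-y\,\dif x)$ are
nonzero. This settles $j\le1$.

Let $j\ge2$, $L=\{1,\dots,s-j\}$ and $S=\{s-j+1,\dots,s+j\}$. Below, $I$ runs
over the $j$-element subsets of $S$, and the sign $\epsilon_I$ is defined by
$e_I\wedge e_{S\setminus I}=\epsilon_Ie_S$. One can take
\[
w_j=\sum_I\epsilon_I\,x_{L\cup I}\ot x_{L\cup(S\setminus I)} .
\]
Indeed, this tensor has weight $\omega_{s-j}+\omega_{s+j}$. It is invariant
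under $\mathfrak{sl}(\C^S)$, and the $E_i$ with $i\le s-j$ or $i\ge s+j$
annihilate every factor. For even $j$ it is symmetric, so all $h_{k,j}$ vanish
in $\Omega$. For odd $j$ it is antisymmetric, so $h_{2,j}$ does not vanish in
$\Omega$. It remains to show that $xw_j$ vanishes in $\Omega$ for odd $j\ge3$.

We calculate in $\Lambda\C^S$ with coefficients in $A$ or $\Omega$, letting
$\dif$ act on the coefficients. Let $\iota$ be the contraction with $e_s^*$ and
put
\[
p=\sum_I x_{L\cup I}\,e_I,\qquad
u=\sum_{i=s}^{s+j}x_{\{1,\dots,s-1,i\}}\,e_i,\qquad
\eta=p\wedge\dif p .
\]
Then $\iota u=x$, and the image of $w_j$ in $\Omega$ is the coefficient of
$e_S$ in $\eta$. At each point of the cone $p$ is decomposable, because it
arises from a decomposable vector by contractions and a coordinate projection.
Both $u$ and $\iota p$ are obtained from $p$ by contractions and have positive
degree. Hence
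\[
u\wedge p=0,\qquad \iota p\wedge p=0 .
\]
Applying $\iota$ to $u\wedge p=0$ and to $u\wedge\eta=0$ gives
$xp=u\wedge\iota p$ and $x\eta=u\wedge\iota\eta$. Applying $\dif$ to
$\iota p\wedge p=0$ gives $\iota\dif p\wedge p=-\iota p\wedge\dif p$. As $j$ is
odd, it follows that
\[
\iota\eta=\iota p\wedge\dif p-p\wedge\iota\dif p=2\,\iota p\wedge\dif p .
\]
Therefore $x\eta=2\,u\wedge\iota p\wedge\dif p=2x\eta$, and $x\eta=0$.
\end{proof}

\section{Classification and construction of the calculi}\label{calculus}

\subsection{Covariant differential calculus}

We return to $A=\oqvr$. A covariant FODC over $A$ is an $A$-bimodule $\Gamma$
with a derivation $\dif\colon A\to\Gamma$ whose image generates the bimodule,
and with a $U$-module structure for which $\dif$ and both multiplications are
$U$-linear. Calculi are considered up to bimodule isomorphisms commuting with
$\dif$. The hypotheses of \cite{Ko} are as follows.
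\begin{enumerate}
\item[1.] $\Gamma=A\,\dif V$.
\item[2.] Each $V(\lambda)$ has the same multiplicity in $\Gamma$ as in
$\Omega$.
\end{enumerate}
For $r=N/2$ they are replaced by the following.
\begin{enumerate}
\item[1a.] $V\,\dif V=(\dif V)V$.
\item[2a.] $\Gamma$ is graded with $\deg\dif V=1$, and each $V(\lambda)$ has
the same multiplicity in $\Gamma_k$ as in $\Omega_k$, for all $k$.
\end{enumerate}
Clearly 2a implies 2. Since $\Gamma=A(\dif V)A$ by the Leibniz rule, 1 follows
from 1a, and even from $(\dif V)V\subset V\,\dif V$. No grading is assumed in 1
and 2.

For any $U$-linear derivation $\dif$ of $A$ define $U$-linear maps on $A\ot V$
and on $V\ot V$ by
\[
\mu(a\ot v)=a\,\dif v,\qquad \rho(v\ot v')=\dif v\,v' .
\]
The Leibniz rule and the relations of $A$ give
\begin{equation}\label{leibniz}
\rho=-\mu\quad\text{on }W_j\text{ for }j\ge1 .
\end{equation}
Since $x\ot x$ generates $W_0$, for $c\in\C$ one has
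\begin{equation}\label{cartan}
\dif x\,x=c\,x\,\dif x\quad\Longleftrightarrow\quad
\rho=c\mu\quad\text{on }W_0 .
\end{equation}
We say that a covariant FODC is \emph{of type $c$} if $\Gamma=A\,\dif V$, if
$\ker\mu$ is the sum of the $Uh_{k,j}$ with $(k,j)$ not admissible, and if
$\dif x\,x=c\,x\,\dif x$.

\subsection{Uniqueness}

\begin{lemma}\label{type}
\begin{enumerate}
\item[(i)] A calculus is of type $c$ for some $c$ if it satisfies \textup{1a}
and \textup{2a}, or if $r\neq s$ and it satisfies \textup{1} and \textup{2}.
\item[(ii)] A calculus of type $c\ne0$ satisfies all four conditions.
\item[(iii)] Two calculi of the same type are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $r\ne s$ and that 1 and 2 hold. Then $\Gamma$ is a quotient of
the multiplicity free module $A\ot V$, so $\ker\mu$ is determined by condition
2 and Proposition \ref{kaehler}. The vector $\dif x\,x$ has weight $2\omega$
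and is annihilated by all $E_i$. As $V(2\omega)$ occurs only once, it is a
multiple of $x\,\dif x$. Under 1a and 2a the same argument applies in each
degree separately.

(ii) By \eqref{leibniz} and \eqref{cartan} the maps $\rho$ and $\mu$ have the
same image on $V\ot V$, which is 1a. As $\ker\mu$ is graded, $\Gamma$ is the
direct sum of the spaces $A_{k-1}\dif V$. By 1a this grading is compatible with
the right multiplication and with $\dif$. Proposition \ref{kaehler} gives 2a.

(iii) The kernels of $\mu$ agree, so $a\,\dif v\mapsto a\,\dif v$ is an
isomorphism of left modules. It respects right multiplication by $V$, because
$(a\,\dif v)v'=a\rho(v\ot v')$ and $\rho$ is given by \eqref{leibniz} and
\eqref{cartan}. Since $V$ generates $A$, it is a bimodule map commuting with
$\dif$.
\end{proof}

\begin{lemma}\label{constant}
If a calculus of type $c$ exists, then $c=q^2$ or $c=q^{-2}$.
\end{lemma}

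\begin{proof}
Put $w=x\,\dif y-q\,y\,\dif x$ and $b=(c+1)/[2]$. Applying $F$ to
$\dif x\,x=c\,x\,\dif x$ and $\dif$ to $xy=qyx$ gives
\[
\dif x\,y+q^{-1}\dif y\,x=c\,(w+[2]\,y\,\dif x),\qquad
\dif x\,y-q\,\dif y\,x=-w .
\]
Hence
\[
\dif y\,x=c\,y\,\dif x+b\,w,\qquad \dif x\,y=qc\,y\,\dif x+(qb-1)\,w .
\]
The first formula yields $wx=c\,(xy-qyx)\,\dif x+b\,xw=b\,xw$. The second then
yields
\[
0=(\dif x\,x)y-q(\dif x\,y)x=qc^2(xy-qyx)\,\dif x+(qb-1)(c-qb)\,xw .
\]
The first summand is zero, and $xw=\mu(h_{3,1})\ne0$. So $qb=1$ or $qb=c$,
which means $c=q^{-2}$ or $c=q^2$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
There are calculi $\Gamma^-$ of type $q^{-2}$ and $\Gamma^+$ of type $q^2$.
\end{proposition}

\begin{proof}
\emph{A derivation with values in $\cO$.}
Make $\cO$ an $A$-bimodule by $a\cdot\gamma\cdot a'=q^{-l}a\gamma a'$ for
$a'\in A_l$, and put
\[
\delta a=q^{1-k}\,a\ract E\qquad(a\in A_k).
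\]
As $f\circ K=qf$, one has $a\ract K=q^ka$ for $a\in A_k$. The formula for
$\Delta E$ therefore gives $\delta(aa')=\delta a\cdot a'+a\cdot\delta a'$. The
derivation $\delta$ is $U$-linear because the two actions on $\cO$ commute.

The functional $g=f\circ E$ satisfies $g(y)=1$ and vanishes on the other weight
spaces of $V$. For $v\in V$ one has $\delta v=m_{g,v}$, so the maps $\mu$ and
$\rho$ belonging to $\delta$ are
\[
\mu_\delta(t)=m_{f\ot g,\,t},\qquad
\rho_\delta(t)=q^{-1}m_{g\ot f,\,t}\qquad(t\in V\ot V).
\]
Both $f\ot g$ and $g\ot f$ are supported on the weight space of weight
$2\omega-\alpha$. This space is two-dimensional, with basis
\[
z=Fw_0=x\ot y+q^{-1}y\ot x\in W_0,\qquad w_1\in W_1 ,
\]
and
\[
(f\ot g)(z)=(f\ot g)(w_1)=1,\qquad (g\ot f)(z)=q^{-1} .
\]
Thus $f\ot g$ is nonzero on $W_j$ exactly for $j\le1$, and
$g\ot f=q^{-1}f\ot g$ on $W_0$. Since $\cO$ has no zero divisors, it follows
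that
\begin{equation}\label{delta}
\mu_\delta(h_{k,j})\ne0\iff j\le1,\qquad\qquad
\delta x\cdot x=q^{-2}x\cdot\delta x .
\end{equation}

\emph{A truncated derivation.}
Let $\pi$ be the $U$-linear projection of $V\ot V$ onto
$T=\bigoplus_{j\text{ odd}}W_j$. Let $\Theta=V\oplus T$, with $V$ in degree one
and $T$ in degree two, and let $\partial\colon A\to\Theta$ be the projection
onto $A_1=V$. Define
\[
v\cdot\partial v'=\pi(v\ot v')=-\partial v\cdot v'\qquad(v,v'\in V),
\]
let $1$ act as the identity, and set all products of total degree at least
three equal to zero. This is a bimodule structure, because any product
involving two elements of $A$ of positive degree vanishes. The Leibniz rule for
$\partial$ needs to be checked only on products $vv'$, where it holds by
definition. By construction
\begin{equation}\label{partial}
\mu_\partial(h_{k,j})\ne0\iff k=1\text{ or }(k=2\text{ and }j\text{ odd}),
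\qquad \partial x\cdot x=0=x\cdot\partial x .
\end{equation}

\emph{The calculus $\Gamma^-$.}
Let $\dif=(\delta,\partial)$ and let $\Gamma^-\subset\cO\oplus\Theta$ be the
subbimodule generated by $\dif A$. This is a covariant FODC with
$\dif x\,x=q^{-2}x\,\dif x$. By \eqref{leibniz} and \eqref{cartan} it satisfies
1a, so $\Gamma^-=A\,\dif V$. By \eqref{delta} and \eqref{partial},
$\mu(h_{k,j})\ne0$ exactly for the admissible pairs. Finally $\ker\mu$ is
graded, because $\Theta$ is graded and $\ract K$ acts on $A_{k-1}\delta V$ by
the scalars $q^{k-2}$, which are pairwise distinct. As each degree of $A\ot V$
is multiplicity free, $\ker\mu$ is the sum of the $Uh_{k,j}$ with $(k,j)$ not
admissible. So $\Gamma^-$ is of type $q^{-2}$.

\emph{The calculus $\Gamma^+$.}
The algebra automorphism
\[
\theta\colon\quad E_i\mapsto F_{N-i},\qquad F_i\mapsto E_{N-i},\qquad
K_i\mapsto K_{N-i}^{-1}
\]
of $U$ reverses the coproduct. Twisting by $\theta$ turns lowest weight vectors
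into highest weight vectors and preserves the isomorphism class of every
$V(\lambda)$. So $A^{\mathrm{op}}$ with the twisted action is a graded module
algebra generated in degree one with components $V(k\omega)$, and is therefore
isomorphic to $A$. Let $\Gamma^+$ be $\Gamma^-$ with the twisted action and
with left and right multiplication interchanged. This is a covariant FODC over
$A^{\mathrm{op}}\cong A$ which inherits 1a and 2a from $\Gamma^-$, so Lemma
\ref{type}(i) applies to it. For a lowest weight vector $x'\in V$ one has
$x'\ot x'\in W_0$, hence $x'\,\dif x'=q^2\,\dif x'\,x'$ in $\Gamma^-$. Read in
$\Gamma^+$, this says that the type is $q^2$.
\end{proof}

Kolb's theorem now follows.

\begin{theorem}\label{main}
For every $r\in\{1,\dots,N-1\}$, the calculi $\Gamma^+$ and $\Gamma^-$ are
nonisomorphic and satisfy conditions \textup{1}, \textup{2}, \textup{1a} and
\textup{2a}. Up to isomorphism they are the only covariant FODC over $\oqvr$
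which satisfy \textup{1} and \textup{2} if $r\ne N/2$, and the only ones which
satisfy \textup{1a} and \textup{2a} if $r=N/2$.
\end{theorem}

\begin{proof}
Both calculi satisfy the conditions by Lemma \ref{type}(ii). They are
nonisomorphic because $x\,\dif x\ne0$ and $q^2\ne q^{-2}$. Any calculus
satisfying the hypotheses is of type $q^{\pm2}$ by Lemmas \ref{type}(i) and
\ref{constant}, and is isomorphic to $\Gamma^\pm$ by Lemma \ref{type}(iii).
\end{proof}

The construction also exhibits the torsion found in \cite[Lemma 3.4]{Ko}. The
kernel of the projection $\Gamma^-\to\cO$ is the sum of the $\mu(W_j)$ with $j$
odd and $j\ge3$. It is annihilated by $V$ on both sides, while the image is
torsion free on both sides because $\cO$ has no zero divisors. So this kernel
is the torsion submodule of $\Gamma^-$, and likewise of $\Gamma^+$.

For $N=2$ conditions 1 and 2 alone admit further calculi, see \cite{PW} and
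\cite[Section 3.3]{Ko}. This is the only such case.

\begin{proposition}
If $N\ge3$, then $\Gamma^+$ and $\Gamma^-$ are the only covariant FODC over
$\oqvr$ satisfying \textup{1} and \textup{2}, even for $r=N/2$.
\end{proposition}

\begin{proof}
Let $r=s\ge2$ and let $\Gamma$ satisfy 1 and 2. The only coincidences among the
highest weights in \eqref{free} are $\lambda_{k,s}=\lambda_{k-2,0}$ for
$k\ge3$, and these pairs $(k,s)$ are not admissible. In particular
$\lambda_{2,1}$ occurs only once, so $w=x\,\dif y-q\,y\,\dif x$ is nonzero, and
hence so is $\dif x$. The element $\tau=\mu(w_s)$ is invariant. Since $V$
occurs once in $\Gamma$, one has $x\tau=\kappa\,\dif x$ for some
$\kappa\in\C$. Applying $F$ gives $y\tau=\kappa\,\dif y$, so
$\kappa w=(xy-qyx)\tau=0$ and $\kappa=0$. Thus $\mu(h_{k,s})=0$ for all
$k\ge3$. The remaining summands of \eqref{free} are pairwise nonisomorphic, and
the proof of Lemma \ref{type}(i) shows that $\Gamma$ is of type $c$ for some
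$c$. Lemmas \ref{constant} and \ref{type}(iii) complete the proof.
\end{proof}

\end{document}
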